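\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Linear Codes Do Not Achieve the Zero-Error Capacity of the Binary Adder Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
We study zero-error communication over the two-user binary adder channel when one codebook is linear and the other is arbitrary. Classical constructions of this kind have sum-rate $\tfrac12\log 6\approx 1.2925$, whereas Weldon's 1978 converse allows $1.369$. We prove that the sum-rate is at most $1.3084$ for every blocklength. Since nonlinear codes are known to exceed $1.3178$, neither user can employ a linear code if the zero-error sum-capacity is to be approached. Our bound also determines the entire zero-error region for linear codes to within $0.02$ bits. The proof replaces information-set decoding by a soft version, which is analyzed by comparing noisy channels with feedback to erasure channels.
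\end{abstract}

\section{Introduction}\label{sec:intro}
In the binary adder channel, two users send one bit each and the receiver sees their sum as an integer. Two codebooks $\m{C}_1,\m{C}_2\subseteq\{0,1\}^n$ form a \emph{zero-error pair} if the vectors
\begin{align}\label{eq:sums}
\vv{c}_1+\vv{c}_2\in\{0,1,2\}^n,\qquad \vv{c}_1\in\m{C}_1,\ \vv{c}_2\in\m{C}_2,
\end{align}
are all different. More generally, the pair has \emph{list size} $L$ if no vector occurs more than $L$ times in~\eqref{eq:sums}. The rates are $R_i=\tfrac1n\log|\m{C}_i|$, with logarithms to base $2$.

When a vanishing average error probability is tolerated, the sum-capacity is $\tfrac32$, and cosets of random linear codes attain it. The zero-error sum-capacity is unknown. Lindstr\"om~\cite{Lindstrom69} placed it between $\tfrac12\log 6$ and $\tfrac32$, the lower bound coming from
\begin{align}\label{eq:six}
\m{C}_1=\{00,11\},\qquad \m{C}_2=\{00,01,10\}.
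\end{align}
Mattas and \"Osterg{\aa}rd~\cite{mo05} found a pair of length six with sum-rate $\tfrac16\log 240>1.3178$, which has since been refined to give $1.3186$~\cite{bnoww25,Yu26}. Outer bounds near the corner points were obtained by Urbanke and Li~\cite{UL98}, by Ordentlich and Shayevitz~\cite{os14}, and by Austrin \emph{et al.}~\cite{akkn18}, who showed that if one rate equals $1$ then the other is at most $0.4228$. Recently, Zhang~\cite{Zhang26} lowered the bound on the sum-rate to $1.4884$, and Yu~\cite{Yu26} lowered it to $1.4801$.

Much of the classical theory concerns the case where $\m{C}_1$ is a linear code over $\mathbb{F}_2$ and $\m{C}_2$ is unrestricted~\cite{Weldon78,klwy83,gw91,gw92}. Call $(R_1,R_2)$ \emph{linearly admissible} if it is dominated by a limit of rates of zero-error pairs of this form, and let $F(R_1)$ be the largest such $R_2$. The pair~\eqref{eq:six} is of this form, and so is the construction of Kasami \emph{et al.}~\cite{klwy83} that reaches the point $(\tfrac14,1)$. These give $F\geq f$, where
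\begin{align}\label{eq:f}
f(R)\triangleq\begin{cases}
1 & 0\leq R\leq \tfrac14\\
\tfrac12\left(1+h(2R)\right) & \tfrac14\leq R\leq\tfrac13\\
\tfrac12\log 6-R & \tfrac13\leq R\leq\tfrac12\\
(1-R)\log 3 & \tfrac12\leq R\leq 1
\end{cases}
\end{align}
and $h$ is the binary entropy function. In the opposite direction, Weldon~\cite{Weldon78} proved that
\begin{align}\label{eq:weldon}
F(R_1)\leq\min\{1,\,(1-R_1)\log 3\}.
\end{align}
This is tight for $R_1\geq\tfrac12$, but it permits the point $(0.369,1)$, whose sum-rate is well above that of any known code. To our knowledge,~\eqref{eq:weldon} has remained the best outer bound for linear codes. In particular, it has not been known whether linearity costs anything in sum-rate. We show that it does.

\begin{theorem}\label{thm:main}
Let $\m{C}_1\subseteq\{0,1\}^n$ be a linear code or a coset of one, and let $\m{C}_2\subseteq\{0,1\}^n$ be arbitrary. If the pair has list size $L$, then
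\begin{align}\label{eq:main1}
R_1+R_2\leq 1.3084+\frac{\log L}{n},
\end{align}
and for every $0<\lambda\leq 1$,
\begin{align}\label{eq:main2}
R_2\leq 1-\lambda\,\frac{29R_1-8}{28}+\frac{\lambda^2\ln 2}{8}(1-R_1)+\frac{\log L}{n}.
\end{align}
\end{theorem}

Thus a single linear codebook already keeps the sum-rate below that of the length-six pair of~\cite{mo05}. This holds for any blocklength, and asymptotically even if the receiver may output a list of subexponential size. The theorem also comes close to determining $F$, as Table~\ref{tab:bounds} illustrates.

\begin{corollary}\label{cor:region}
For all $0\leq R_1\leq 1$,
\begin{align*}
f(R_1)\leq F(R_1)\leq f(R_1)+0.02.
\end{align*}
The largest $R_1$ with $F(R_1)=1$ lies between $\tfrac14$ and $\tfrac{8}{29}<0.276$.
\end{corollary}

\begin{table}[htbp]
\centering
\caption{Bounds on $F(R_1)$, rounded outwards.}\label{tab:bounds}
\begin{tabular}{l|cccc}
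$R_1$ & $0.30$ & $0.35$ & $0.40$ & $0.45$\\ \hline
Weldon's outer bound~\eqref{eq:weldon} & $1$ & $1$ & $0.951$ & $0.872$\\
Theorem~\ref{thm:main} & $0.998$ & $0.959$ & $0.909$ & $0.859$\\
Inner bound~\eqref{eq:f} & $0.985$ & $0.942$ & $0.892$ & $0.842$
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}

Flipping a coordinate in both codebooks leaves the list size unchanged, so we may assume that $\m{C}_1$ is linear. Let $k=nR_1$ be its dimension, and let $\vv{g}_1,\ldots,\vv{g}_n$ be the columns of a generator matrix. We order the coordinates so that $[k]\triangleq\{1,\ldots,k\}$ is an information set, i.e., $\vv{g}_1,\ldots,\vv{g}_k$ are linearly independent.

\subsection{Motivation}
For $S\subseteq[n]$, let $\vv{c}(S)$ be the restriction of $\vv{c}$ to $S$, and let $r(S)$ be the rank of $\{\vv{g}_i:i\in S\}$. The codewords of $\m{C}_1$ then have exactly $2^{r(S)}$ restrictions to $S$. We measure the distance of $\vv{a}\in\{0,1\}^n$ from the code by
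\begin{align}\label{eq:rho}
\rho(\vv{a})\triangleq\min_{\vv{c}\in\m{C}_1} r\left(\{i:a_i\neq c_i\}\right).
\end{align}
The function $\rho$ is constant on each coset of $\m{C}_1$, and never exceeds $k$. Our first step is to count $\m{C}_2$ one coset at a time, as is customary in this setting~\cite{klwy83,gw91}.

\begin{lemma}\label{lem:count}
If $(\m{C}_1,\m{C}_2)$ has list size $L$, then
\begin{align*}
|\m{C}_1||\m{C}_2|\leq L\sum_{\vv{a}\in\{0,1\}^n}2^{\rho(\vv{a})}.
\end{align*}
\end{lemma}
\begin{pf}
Let $\m{Q}$ be a coset of $\m{C}_1$, and pick $\vv{e}\in\m{Q}$ whose support $S$ satisfies $r(S)=\rho(\vv{e})$. Write $\vv{1}$ for the all-ones vector. The members of $\vv{1}\oplus\m{Q}$ are the words $\vv{u}_{\vv{c}}=\vv{1}\oplus\vv{e}\oplus\vv{c}$ with $\vv{c}\in\m{C}_1$. The integer sum $\vv{c}+\vv{u}_{\vv{c}}$ equals $2\vv{c}$ on $S$ and $\vv{1}$ off $S$, so it takes only $2^{r(S)}$ values. Therefore at most $L2^{\rho(\vv{e})}$ of the words $\vv{u}_{\vv{c}}$ belong to $\m{C}_2$. The sets $\vv{1}\oplus\m{Q}$ partition $\{0,1\}^n$. Summing over the cosets and multiplying by their common size $|\m{C}_1|$ gives the claim.
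\end{pf}

The obvious choice of $\vv{c}$ in~\eqref{eq:rho} is the codeword that agrees with $\vv{a}$ on the information set. Bounding rank by cardinality then gives $\sum_{\vv{a}}2^{\rho(\vv{a})}\leq 2^k3^{n-k}$, which is Weldon's bound.

Two things are lost in this argument. Exact agreement on the information set uses up all our freedom, and leaves errors in half of the other coordinates of a typical $\vv{a}$. In addition, the rank of the error set may be smaller than its size. The first loss suggests making deliberate errors, so that $\vv{c}$ stays undecided while $\vv{a}$ is being scanned. This helps less when the code has many short parity checks, since then later bits of $\vv{c}$ can be predicted in spite of the errors. But short parity checks are also what lowers the rank of the error set. The next subsection gives an inequality that ties these two effects together, and the one after it makes them cancel.

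\subsection{Noise Versus Erasures Under Feedback}
From now on we write a bit $b$ as $(-1)^b$, except in Section~\ref{sec:cor}. Consider a channel with input $V\in\{\pm1\}$ and output $X\in\{\pm1\}$, which flips the input $+1$ with probability $\alpha$ and the input $-1$ with probability $\beta$. Put
\begin{align*}
s\triangleq 1-\alpha-\beta,\qquad d\triangleq\alpha-\beta,
\end{align*}
so that $\E[X|V]=sV-d$. We call the channel \emph{$\tau$-noisy} if
\begin{align}\label{eq:noisy}
\Var\left(\E[G|X]\right)\leq\tau\Var\left(\E[G|V]\right)
\end{align}
for every input distribution and every bounded real random variable $G$ such that $G-V-X$ is a Markov chain. Conditional expectation does not increase variance, so a $\tau$-noisy channel followed by any binary channel is again $\tau$-noisy.

\begin{lemma}\label{lem:ellipse}
Let $0<\tau<1$. Any pair $(s,d)$ with
\begin{align}\label{eq:ellipse}
\frac{s^2}{\tau}+\frac{d^2}{1-\tau}\leq 1
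\end{align}
describes a $\tau$-noisy channel.
\end{lemma}
\begin{pf}
For $|m|\leq 1$, the Cauchy--Schwarz inequality and~\eqref{eq:ellipse} give
\begin{align}\label{eq:cs}
(ms-d)^2\leq\frac{m^2s^2}{\tau}+\frac{d^2}{1-\tau}\leq 1-\frac{(1-m^2)s^2}{\tau}.
\end{align}
Taking $m=\pm1$ shows that $\alpha,\beta\in[0,1]$. Taking $m=\E V$ shows that $s^2\Var(V)\leq\tau\Var(X)$. We may assume $\Var(X)>0$, as otherwise~\eqref{eq:noisy} is trivial. Since $V$ is binary, $\E[G|V]=\gamma_0+\gamma V$ for some constants $\gamma_0,\gamma$. Since $X$ is binary as well,
\begin{align*}
\Var\left(\E[G|X]\right)&=\gamma^2\frac{\Cov(V,X)^2}{\Var(X)}\\
&=\gamma^2\frac{s^2\Var(V)^2}{\Var(X)}\leq\tau\gamma^2\Var(V),
\end{align*}
which is~\eqref{eq:noisy}.
\end{pf}

For example, a binary symmetric channel with crossover probability $0<\delta<\tfrac12$ is $(1-2\delta)^2$-noisy. The value $\delta=\tfrac14$ will be special for us, because it solves $(1-2\delta)^2=\delta$.

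The next lemma is a variance form of the comparison with erasure channels due to Samorodnitsky~\cite{Sam16} and to Polyanskiy and Wu~\cite{pw17}, and its proof follows their inductive approach. We need it for channels that are chosen using feedback. Write $X^j=(X_1,\ldots,X_j)$.

\begin{lemma}\label{lem:erasure}
Let $\vv{V}$ be uniform on $\m{C}_1$, and fix $\tau_1,\ldots,\tau_n\in(0,1)$. Suppose that each $X_i$ is obtained by passing $V_i$, with fresh randomness, through a $\tau_i$-noisy channel that is a function of $X^{i-1}$. Let $T\subseteq[n]$ contain each $i$ independently with probability $\tau_i$. Then for every $i$,
\begin{align*}
\E\left[\E[V_i|X^{i-1}]^2\right]\leq p_i,
\end{align*}
where $p_i\triangleq\Pr\left(\vv{g}_i\in\mathrm{span}\{\vv{g}_j:j\in T,\ j<i\}\right)$.
\end{lemma}
\begin{pf}
Fix $i$. For $0\leq j<i$ and a deterministic set $S$, let
\begin{align*}
\Phi_j(S)\triangleq\E\left[\E[V_i|X^j,\vv{V}(S)]^2\right].
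\end{align*}
Let $j\geq1$ and condition on $(X^{j-1},\vv{V}(S))$. The $j$th channel is then fixed, and $V_i-V_j-X_j$ is a Markov chain. Applying~\eqref{eq:noisy} under this conditioning and averaging, we get
\begin{align*}
\Phi_j(S)-\Phi_{j-1}(S)\leq\tau_j\left(\Phi_{j-1}(S\cup\{j\})-\Phi_{j-1}(S)\right),
\end{align*}
that is,
\begin{align*}
\Phi_j(S)\leq(1-\tau_j)\Phi_{j-1}(S)+\tau_j\Phi_{j-1}(S\cup\{j\}).
\end{align*}
Iterating from $j=i-1$ down to $j=1$ yields
\begin{align*}
\Phi_{i-1}(\emptyset)\leq\sum_{S\subseteq[i-1]}\Pr\left(T\cap[i-1]=S\right)\Phi_0(S).
\end{align*}
If $\vv{g}_i$ is spanned by the columns in $S$, then $\vv{V}(S)$ determines $V_i$ and $\Phi_0(S)=1$. Otherwise $V_i$ is uniform and independent of $\vv{V}(S)$, and $\Phi_0(S)=0$. The last sum therefore equals $p_i$.
\end{pf}

\begin{remark}\label{rem:law}
The number $p_i$ depends only on the distribution of $T$. We are thus free to realize $T$ as a function of the channel noise, and will do so below.
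\end{remark}

\subsection{A Soft Information-Set Decoder}
Define the \emph{excess} of a channel over the level $\tau$, for an input of mean $m$, as
\begin{align*}
\Delta\triangleq\frac{1+m}{2}(\alpha-\tau)^++\frac{1-m}{2}(\beta-\tau)^+,
\end{align*}
where $z^+=\max\{z,0\}$. The following lemma, proved in Section~\ref{sec:scalar}, says that a noisy channel of small excess can steer any input mean to any output mean. Let
\begin{align*}
\varphi_{1/3}(x)\triangleq\tfrac45x^2,\qquad\varphi_{2/7}(x)\triangleq\tfrac12|x|.
\end{align*}

\begin{lemma}\label{lem:scalar}
Let $\tau\in\{\tfrac13,\tfrac27\}$ and $m,x\in[-1,1]$. There is a $\tau$-noisy channel that maps an input of mean $m$ to an output of mean $x$, and whose excess over $\tau$ for this input satisfies
\begin{align}\label{eq:scalar}
\Delta\leq\tau m^2+\varphi_\tau(x).
\end{align}
\end{lemma}

We use it to find a nearby codeword for a random word $\vv{X}$. The construction runs in reverse: the codeword is drawn first, and $\vv{X}$ is produced from it bit by bit.

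\begin{proposition}\label{prop:decoder}
Let $\tau\in\{\tfrac13,\tfrac27\}$, and let $\vv{X}$ be a random word whose first $k$ bits are independent and uniform. Then, with $x_i\triangleq\E[X_i|X^{i-1}]$,
\begin{align*}
\E\rho(\vv{X})\leq\frac k4+(n-k)\tau+\sum_{i>k}\E\varphi_\tau(x_i).
\end{align*}
\end{proposition}
\begin{pf}
Set $\tau_i=\tfrac14$ for $i\leq k$ and $\tau_i=\tau$ for $i>k$. Let $\vv{V}$ be uniform on $\m{C}_1$, and let $U_1,\ldots,U_n$ be uniform on $[0,1]$, all mutually independent. At step $i$ we choose a channel $(\alpha_i,\beta_i)$ as a function of $X^{i-1}$, and let $X_i=-V_i$ exactly when
\begin{align*}
V_i=+1,\ U_i<\alpha_i\qquad\text{or}\qquad V_i=-1,\ U_i<\beta_i.
\end{align*}
The earlier steps specify the joint distribution of $(\vv{V},X^{i-1})$, and hence also $m_i\triangleq\E[V_i|X^{i-1}]$.

For $i\leq k$, take $\alpha_i=\beta_i=\tfrac14$. This channel is $\tfrac14$-noisy by Lemma~\ref{lem:ellipse}, and has zero excess over $\tau_i$. Since $V^k$ is uniform, so is $X^k$. For $i>k$, take the channel supplied by Lemma~\ref{lem:scalar} for $(m_i,x_i)$, where $x_i$ is the conditional mean that the desired distribution prescribes after the prefix $X^{i-1}$. By induction, the resulting word $\vv{X}$ has the desired distribution.

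Now let
\begin{align*}
N\triangleq\{i:X_i\neq V_i\},\qquad T\triangleq\{i:U_i<\tau_i\}.
\end{align*}
As $\vv{V}$ is a codeword, and each added column raises the rank by at most one,
\begin{align}\label{eq:split}
\rho(\vv{X})\leq r(N)\leq r(T)+|N\setminus T|.
\end{align}
Let $\Delta_i$ be the excess of the $i$th channel over $\tau_i$, for the input mean $m_i$. The variable $U_i$ is independent of $(\vv{V},X^{i-1})$, so
\begin{align}\label{eq:extra}
\Pr(i\in N\setminus T)=\E\Delta_i.
\end{align}
The rank $r(T)$ counts those $i\in T$ whose column is not spanned by the earlier columns in $T$. Hence, by Lemma~\ref{lem:erasure} and Remark~\ref{rem:law},
\begin{align}\label{eq:rank}
\E r(T)=\sum_{i=1}^n\tau_i(1-p_i)\leq\sum_{i=1}^n\tau_i\left(1-\E m_i^2\right).
\end{align}
Combining~\eqref{eq:split}--\eqref{eq:rank},
\begin{align*}
\E\rho(\vv{X})\leq\sum_{i=1}^n\left(\tau_i+\E\left[\Delta_i-\tau_im_i^2\right]\right).
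\end{align*}
The bracketed term is at most $0$ for $i\leq k$, and by~\eqref{eq:scalar} it is at most $\varphi_\tau(x_i)$ for $i>k$.
\end{pf}

\subsection{Assembling the Bound}
Proposition~\ref{prop:decoder} charges for the biases of $\vv{X}$, and biases cost entropy. Trading one against the other gives a covering inequality that holds for every binary linear code.

\begin{proposition}\label{prop:cover}
Let $\Lambda(\lambda)\triangleq\log\left(2^{-n}\sum_{\vv{a}}2^{\lambda\rho(\vv{a})}\right)$. Then
\begin{align}\label{eq:cover1}
\Lambda\left(\tfrac{12}{13}\right)\leq\tfrac{3}{13}k+\left(\tfrac{4}{13}+0.0007\right)(n-k),
\end{align}
and for all $\lambda>0$,
\begin{align}\label{eq:cover2}
\Lambda(\lambda)\leq\frac{\lambda k}{4}+\left(\frac{2\lambda}{7}+\frac{\lambda^2\ln2}{8}\right)(n-k).
\end{align}
\end{proposition}
\begin{pf}
Let $\Pr(\vv{X}=\vv{a})$ be proportional to $2^{\lambda\rho(\vv{a})}$, so that
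\begin{align*}
\Lambda(\lambda)=H(\vv{X})-n+\lambda\E\rho(\vv{X}).
\end{align*}
This distribution is constant on cosets, and each coset contains exactly one word with any given first $k$ bits. Hence $X^k$ is uniform. By the chain rule, $n-H(\vv{X})=\sum_{i>k}\E D(x_i)$, where
\begin{align*}
D(x)\triangleq1-h\left(\frac{1-x}{2}\right)=\frac{1}{\ln2}\sum_{j\geq1}\frac{x^{2j}}{2j(2j-1)}.
\end{align*}
Proposition~\ref{prop:decoder} now gives
\begin{align*}
\Lambda(\lambda)\leq\frac{\lambda k}{4}+(n-k)\Big(\lambda\tau+\max_{|x|\leq1}\left\{\lambda\varphi_\tau(x)-D(x)\right\}\Big).
\end{align*}
For $\tau=\tfrac13$ and $\lambda=\tfrac{12}{13}$ we have $\lambda\varphi_\tau(x)\leq0.7385x^2$, while the first two terms of the series give $D(x)\geq0.7213x^2+0.12x^4$. The maximum is therefore at most $0.0172^2/0.48<0.0007$, which proves~\eqref{eq:cover1}. For $\tau=\tfrac27$, the first term of the series gives
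\begin{align*}
\lambda\varphi_\tau(x)-D(x)\leq\frac{\lambda|x|}{2}-\frac{x^2}{2\ln2}\leq\frac{\lambda^2\ln2}{8},
\end{align*}
which proves~\eqref{eq:cover2}.
\end{pf}

Since $\rho\leq k$, we have $2^{\rho}\leq2^{(1-\lambda)k}2^{\lambda\rho}$ for $0<\lambda\leq1$. Lemma~\ref{lem:count} thus implies
\begin{align}\label{eq:final}
R_1+R_2\leq1+(1-\lambda)R_1+\frac{\Lambda(\lambda)}{n}+\frac{\log L}{n}.
\end{align}
With $\lambda=\tfrac{12}{13}$ and~\eqref{eq:cover1}, the first three terms on the right add up to at most
\begin{align*}
1+\tfrac{4}{13}R_1+\left(\tfrac{4}{13}+0.0007\right)(1-R_1)\leq\tfrac{17}{13}+0.0007.
\end{align*}
This is less than $1.3084$, and~\eqref{eq:main1} follows. Substituting~\eqref{eq:cover2} in~\eqref{eq:final} gives~\eqref{eq:main2}, and Theorem~\ref{thm:main} is proved.

\section{Proof of Lemma~\ref{lem:scalar}}\label{sec:scalar}
Recall that the output mean is $ms-d$, and that
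\begin{align*}
\alpha=\frac{1-s+d}{2},\qquad\beta=\frac{1-s-d}{2}.
\end{align*}
The statement is unchanged if we negate both $m$ and $x$ and exchange $\alpha$ with $\beta$.

\subsection{The Case $\tau=\frac13$}
By symmetry, assume $x\leq m/\sqrt3$. We look for the channel along a path made of two pieces. The first is the arc
\begin{align*}
s=\frac{v-u}{3},\quad d=\frac{v+2u}{3},\quad v\triangleq\sqrt{2-2u^2},
\end{align*}
for $-1/\sqrt3\leq u\leq\tfrac13$. Here $3s^2+\tfrac32d^2=1$, so these channels are $\tfrac13$-noisy by Lemma~\ref{lem:ellipse}. The arc starts at $(s,d)=(1/\sqrt3,0)$ and ends at $(\alpha,\beta)=(\tfrac23,0)$. The second piece is the segment $\tfrac23\leq\alpha\leq1$, $\beta=0$. Its channels arise from the end of the arc by randomly changing the output $+1$ to $-1$, so they are $\tfrac13$-noisy too.

Along the path, the output mean moves continuously from $m/\sqrt3$ to $-1$, and so it equals $x$ somewhere. It remains to verify~\eqref{eq:scalar}, with $x=ms-d$, at every point of the path.

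On the segment, $(1+m)\alpha=m-x$, and therefore $\Delta=\tfrac m3-\tfrac x2-\tfrac16$. Hence
\begin{align*}
\Delta-\frac{m^2}{3}-\frac{4x^2}{5}&=\frac{m-m^2}{3}-\left(\frac x2+\frac{4x^2}{5}\right)-\frac16\\
&\leq\frac{1}{12}+\frac{5}{64}-\frac16<0.
\end{align*}

On the arc, $s+d=(2v+u)/3$ is concave in $u$, with endpoint values $1/\sqrt3$ and $1$. Thus $s+d>\tfrac13$, which means that $\beta<\tfrac13$. Also $\alpha=(1+u)/2$, so $\Delta=0$ when $u\leq-\tfrac13$. We may therefore assume $|u|\leq\tfrac13$, in which case
\begin{align*}
\Delta=\frac{(1+m)w}{2},\qquad w\triangleq\frac{1+3u}{6}.
\end{align*}
Inequality~\eqref{eq:scalar} now reads
\begin{align*}
\left(\tfrac13+\tfrac45s^2\right)m^2-\left(\tfrac w2+\tfrac85sd\right)m+\tfrac45d^2-\tfrac w2\geq0.
\end{align*}
It holds for all real $m$ provided that the discriminant is nonpositive, that is,
\begin{align}\label{eq:disc}
\frac{w^2}{4}+\frac{2w}{3}\leq\frac45\left(\frac{4d^2}{3}-2ws(s+d)\right).
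\end{align}
The left side of~\eqref{eq:disc} equals $(17+54u+9u^2)/144$. Using $v^2=2-2u^2$, the right side equals
\begin{align*}
\tfrac{4}{135}\left(4-12u+13u^2+15u^3+uv(17+3u)\right).
\end{align*}
After multiplying by $2160$, we see that~\eqref{eq:disc} is equivalent to $P\geq0$, where
\begin{align*}
P\triangleq1-1578u+697u^2+960u^3+64uv(17+3u).
\end{align*}
Write this as
\begin{align*}
P=1-c_1u+c_2u^2+960u^3-64u(\sqrt2-v)(17+3u),
\end{align*}
with $c_1=1578-1088\sqrt2\in(39,40)$ and $c_2=697+192\sqrt2>968$. Note that $0\leq\sqrt2-v\leq\sqrt2u^2$, because $\sqrt{1-u^2}\geq1-u^2$.

If $-\tfrac13\leq u\leq0$, the second and last terms are nonnegative, so $P\geq1+u^2(968+960u)\geq1$. If $0\leq u\leq\tfrac13$, the last term is at least $-64\cdot18\sqrt2u^3\geq-1630u^3$, so
\begin{align*}
P\geq1-40u+968u^2-670u^3\geq(1-20u)^2\geq0.
\end{align*}

\subsection{The Case $\tau=\frac27$}
Suppose first that $x=0$, and by symmetry that $m\geq0$. Take
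\begin{align*}
s=\left(\tfrac72+\tfrac75m^2\right)^{-1/2},\qquad d=ms.
\end{align*}
Then~\eqref{eq:ellipse} holds with equality, and the output mean is zero. Since $s\geq1/\sqrt{4.9}>\tfrac37$, we have $\beta<\tfrac27$. Consequently,
\begin{align*}
28\Delta=\left(3+3m-7s(1-m^2)\right)^+.
\end{align*}
By convexity of $z\mapsto(1+z)^{-1/2}$,
\begin{align*}
7s=\sqrt{14}\left(1+\tfrac25m^2\right)^{-1/2}\geq3.7\left(1-\tfrac15m^2\right),
\end{align*}
and so $7s(1-m^2)\geq3.7-4.44m^2$. The polynomial $3.56m^2-3m+0.7$ has negative discriminant and is therefore positive. It follows that
\begin{align*}
28\Delta\leq\left(4.44m^2+3m-0.7\right)^+\leq8m^2,
\end{align*}
which is~\eqref{eq:scalar} for $x=0$.

For general $x$, use the same channel, and then overwrite its output by the sign of $x$ with probability $|x|$. The new channel is still $\tfrac27$-noisy, and its output has mean $x$. The overwriting changes the output with probability $|x|/2$. For each input value, the crossover probability grows by at most the conditional probability of such a change. Hence the excess grows by at most $|x|/2$, and the lemma is proved.

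\section{Proof of Corollary~\ref{cor:region}}\label{sec:cor}
The inner bound is classical, see~\cite{Weldon78,klwy83}. We include a short argument, to show that it is attained with $\m{C}_1$ linear.

A uniformly random binary $k\times k$ matrix is invertible with probability $\prod_{j=1}^k(1-2^{-j})>\tfrac14$. Hence there is a linear code of length $\ell$ and dimension $k$ with at least $\tfrac14\binom{\ell}{k}$ information sets. Form $\m{C}_1$ by repeating each of its bits twice, so that $n=2\ell$. Call a pair of bits \emph{mixed} if it is $01$ or $10$, and let $\m{C}_2$ consist of the words whose mixed pairs occupy exactly an information set. Then $|\m{C}_2|\geq\tfrac14\binom{\ell}{k}2^\ell$.

The receiver recognizes the mixed pairs as those where the two outputs differ. In each of them, the smaller output is the bit of the first user. This determines the first codeword, and hence the second. Letting $\ell\to\infty$ gives $F(R)\geq\tfrac12(1+h(2R))$ for $\tfrac14\leq R\leq\tfrac13$. The rest of~\eqref{eq:f} follows by monotonicity, and by time sharing with~\eqref{eq:six} and with the pair $(\{0,1\},\{0\})$, which preserves linearity of $\m{C}_1$.

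For the outer bound,~\eqref{eq:weldon} gives $F=f$ on $[\tfrac12,1]$. On $[0,\tfrac12]$, Theorem~\ref{thm:main} gives $F(R)\leq\min\{1,1.3084-R\}$. On this interval $f(R)$ is nonincreasing and $R+f(R)$ is nondecreasing. The gap between the two bounds is thus largest at $R=0.3084$, where it equals $\tfrac12(1-h(0.6168))<0.02$. Finally, if $R>\tfrac{8}{29}$, then~\eqref{eq:main2} with $L=1$ and a small $\lambda$ shows that $F(R)<1$.

\section{Discussion}
Linearity entered the proof twice. It allowed $\m{C}_2$ to be counted coset by coset, and it made the predictability of a bit from a random set $T$ coincide with the probability that this bit adds nothing to the rank of $T$. The second fact is what removed every trace of the particular code from Proposition~\ref{prop:decoder}. Our argument does not improve the known outer bounds for unrestricted codebooks. It does restrict their structure: by passing to a subcode, we see that in a zero-error pair of sum-rate at least $1.3178$, neither $\m{C}_i$ contains a coset of a linear code of size $2^{-0.009n}|\m{C}_i|$ or more.

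We have also not determined $F$ exactly, though we expect that $F=f$. In view of~\eqref{eq:weldon} and~\eqref{eq:final}, it would suffice to show that for $0<\lambda\leq1$, the quantity $\Lambda(\lambda)/n$ is maximized by the repetition code $\{00,11\}$, for which it equals $\tfrac12\log\frac{1+2^\lambda}{2}$. For that code our estimate is already close to the truth: at $\lambda=\tfrac{12}{13}$ the exact value is about $0.2671$, and~\eqref{eq:cover1} gives $0.2696$. Most of the remaining gap arises at lower rates. One visible source of loss is~\eqref{eq:split}, which pays for every error outside $T$ but takes no credit for the members of $T$ where no error occurs.

\end{document}
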